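\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\SW}{{}_{SW}\cG}
\newcommand{\NE}{\cG^{N\!E}}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Match}{Match}

\begin{document}

\title[Self-crossing snake graphs: a short proof]{Snake graph calculus for self-crossing snake graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Snake graph calculus expresses relations in cluster algebras from surfaces as identities between graphs. \c{C}anak\c{c}{\i} and Schiffler defined the resolution of a self-crossing snake graph by a list of cases, and showed case by case that the perfect matchings of the graph are in bijection with those of its resolution. In this paper, we give a short proof of their theorem. We write the snake graph as a product of $2\times2$ matrices, apply a trace identity, and simplify by local rules. The cases of the resolution, their signs and their coefficients are the outcome of this simplification. The same computation applies to abstract snake graphs and to those of unpunctured surfaces, where it proves the skein relations with principal coefficients.
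\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the main theorem of \cite{CS2}, which says that the perfect matchings of a self-crossing snake graph are in bijection with the perfect matchings of its resolution. We have two aims. The first is to replace the separate constructions of that paper by one computation, and the second is to show where the many cases in the definition of the resolution come from.

Cluster algebras go back to \cite{FZ}. Those of surface type \cite{FST} have one cluster variable for each arc in a marked surface, and by \cite{MSW} this variable is a weighted sum over the perfect matchings of the snake graph of the arc. The bases of \cite{MSW2} also involve closed loops, whose graphs are band graphs. Products are expanded in these bases by the skein relations, which smooth one crossing at a time.

\c{C}anak\c{c}{\i} and Schiffler turned smoothing into an operation on the graphs themselves, the \emph{resolution}, which makes sense even when there is no surface. They treated two snake graphs in \cite{CS1}, one self-crossing snake graph in \cite{CS2}, and band graphs in \cite{CS3}. Self-crossings are delicate because the two copies of the overlap may touch or intersect. The resolution can then have a negative term, and it can depend on a second overlap. In \cite{CS2}, a bijection is built for each relative position of the two copies, starting from the switching operation of \cite{CS1}, and further arguments follow the weights and make the comparison with the surface. Banaian, Kang and Kelley \cite{BKK} later gave proofs in the language of posets, which extend to punctured surfaces and again proceed by cases.

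The work closest to ours is that of Musiker and Williams \cite{MW}. Following Fock and Goncharov \cite{FG}, they computed matching polynomials as products of $2\times2$ matrices and derived the skein relations for curves from trace identities. We take both ideas from them, and Lemma~\ref{lem matrix} is a version of their matrix formula. The sequences of zeros and ones in its proof are the order ideals of \cite{MSW2} and the complete paths of \cite{S}. Related matrix and continuant formulas appear in \cite{CS4,K,KY}.

A trace identity does not by itself produce the resolution, because one of its terms contains an inverse matrix and is not visibly the matching polynomial of a graph. What we add is a way of rewriting this term. We use one matrix for each tile, one for each turn, and one more for a U-turn. Two local rules eliminate the U-turns, a third trims the two ends, and what remains is the resolution of \cite{CS2} with its sign and its coefficient. No surface is needed for this. When there is a surface, each rule is a homotopy, so the same lines also show that the resolution is the smoothing.

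In section~\ref{sect words}, we encode snake graphs by words, and in section~\ref{sect res}, we state the resolutions in this notation. The main result, Theorem~\ref{thm main}, is proved in section~\ref{sect pm}. It gives the bijection and the identity of Laurent polynomials for all self-crossings and self-graftings, and it contains the corresponding results for two snake graphs. We deduce the skein relations in section~\ref{sect cluster} and end with an example. No result of \cite{CS1,CS2,CS3} or \cite{MW} is used in the proofs.

\section{Snake graphs, band graphs and their words}\label{sect words}

In this section, we recall the graphs and their Laurent polynomials, and we set up the notation in which we shall compute.

\subsection{Snake graphs and band graphs}
A \emph{snake graph} $\cG$ is a sequence of unit squares $G_1,\dots,G_d$, the \emph{tiles}, each placed north or east of the previous one. A single edge also counts as a snake graph. The common edge $e_i$ of $G_i$ and $G_{i+1}$ is an \emph{interior edge}, and the remaining edges are \emph{boundary edges}. We write $\cG[s,t]$ for the subgraph with tiles $G_s,\dots,G_t$, $\SW$ for the south and west edges of $G_1$, and $\NE$ for the north and east edges of $G_d$.

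A \emph{sign function} $f$ gives one sign to the north and west edges of each tile and the opposite sign to its south and east edges. We always fix one. The signs of the interior edges determine $\cG$ up to reflection.

A \emph{band graph} is obtained by glueing an edge of $\SW$ to the edge of $\NE$ of the same sign, without identifying the southwest vertex of $G_1$ with the northeast vertex of $G_d$ as endpoints of these edges. The glued edge becomes interior. A perfect matching of a band graph is \emph{good} if, for some interior edge $e$, it arises from a perfect matching of the snake graph cut along $e$ by deleting one copy of $e$. We write $\Match$ for the set of perfect matchings of a snake graph and for the set of good matchings of a band graph. It takes disjoint unions to products, and $\Match 0=\emptyset$.

\subsection{Labels}
We treat two settings at once. In the \emph{surface setting}, $T$ is a triangulation of an oriented surface whose marked points all lie on the boundary. A \emph{generalized arc} is a curve between marked points which may cross itself. We take curves up to homotopy with fixed endpoints and draw them as geodesics, so that all crossing numbers are minimal.

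Let $\gamma$ cross the arcs $\tau_1,\dots,\tau_d$ of $T$ in this order. The tile $G_i$ of its snake graph $\cG_\gamma$ has label $\tau_i$. It is a copy of the quadrilateral with diagonal $\tau_i$, which $\gamma$ traverses from southwest to northeast, and its edges are labeled by the sides of this quadrilateral. The edge $e_i$ is the third side of the triangle between $\tau_i$ and $\tau_{i+1}$. Hence the other north or east edge of $G_i$ has label $\tau_{i+1}$, and the other south or west edge of $G_{i+1}$ has label $\tau_i$. An edge of $G_i$ is positive if it contains the left endpoint of $\tau_i$, as seen from $\gamma$. If $\gamma$ is a side of a triangle, then $\cG_\gamma$ is a single edge, and if $\gamma$ is contractible, we put $\cG_\gamma=0$. A noncontractible loop gives a band graph in the same way.

Each label $\tau$ carries variables $x_\tau$ and $y_\tau$. Let $x(\cG)$ and $y(\cG)$ be their products over the tiles of $\cG$. For a matching $P$, let $x(P)$ be the product of the $x$-variables of its edges. Let $P_-$ be the matching by boundary edges which contains the negative edge of $\SW$, and let $y(P)$ be the product of the $y$-variables of the tiles enclosed by the symmetric difference $P\ominus P_-$. For a band graph, $y(P)$ is computed in the cut graph. Put
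\[
\cL(\cG)=\frac1{x(\cG)}\sum_{P\in\Match\cG}x(P)\,y(P).
\]

In the \emph{abstract setting}, $\cG$ is an arbitrary snake graph, all labels are the same, and $x=y=1$. Then $\cL(\cG)=|\Match\cG|$, and every condition on labels below is void.

\subsection{Words}
A \emph{turn} is a passage through a triangle which enters by a side $a$ and leaves by another side $b$. If $c$ is the third side, we write $R(a,b,c)$ for a right turn and $L(a,b,c)$ for a left turn. Thus a positive interior edge is a turn $R$, and a negative one is a turn $L$. A \emph{pin} says where a path starts or stops. In front of a turn, $\bra0$ is the left and $\bra1$ the right endpoint of $a$. After a turn, $\ket0$ is the right and $\ket1$ the left endpoint of $b$.

A \emph{word} is an alternating sequence of turns and tiles between two pins,
\[
w=\bra i\,E_0\,\tau_1\,E_1\cdots\tau_d\,E_d\,\ket j,\qquad d\ge0 .
\]
In the surface setting, a tile remembers the direction in which its arc is crossed, and consecutive letters must fit together to a path. The labels of a turn are then determined by either neighbouring tile, and we omit them.

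The word of a snake graph lists its tiles and interior edges. It begins with $\bra0R$ or $\bra1L$ and ends with $R\ket1$ or $L\ket0$. Both beginnings describe the same path, as do both endings. The choice amounts to selecting edges $e_0\in\SW$ and $e_d\in\NE$, and \emph{we are free to give each of them either sign}. A band graph has a cyclic word without pins, which we write $(X)^\circ$.

The \emph{reverse} $\ov X$ of a word or subword is read backwards, with the exchanges $R(a,b,c)\leftrightarrow L(b,a,c)$ and $\bra i\leftrightarrow\ket i$. It describes the same graph. The \emph{mirror image} exchanges $R$ with $L$ and the pin $0$ with the pin $1$.

\subsection{Trimming}
If a word begins with $\bra1R\,\tau$ or $\bra0L\,\tau$, or ends with $\tau\,L\ket1$ or $\tau\,R\ket0$, we \emph{trim} it by deleting this turn and this tile. Thus $\bra1$ cuts at the first negative edge and $\bra0$ at the first positive edge, while $\ket1$ cuts at the last positive edge and $\ket0$ at the last negative edge.

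Trimming as long as possible, we reach the word of a snake graph or a word with a single turn. The latter stands for the side which joins its two pins, that is, for a single edge, except that $\bra1R\ket0$ and $\bra0L\ket1$ stand for $0$. We denote the resulting graph by $[w]$, and we let $y^*(w)$ be the product of the $y_\tau$ over the tiles deleted by a pin $\bra1$ or $\ket1$. Both notations extend to disjoint unions, and cyclic words are never trimmed.

\section{Resolutions}\label{sect res}

In this section, we state the resolutions of \cite{CS2}. Each is given by two words or disjoint unions of words $w_{34}$ and $w_{56}$, a sign $\epsilon$, and a monomial $Y$. The \emph{resolution} is the formal sum
\[
\cG_{34}+\epsilon\,\cG_{56},\qquad\text{where }\cG_{34}=[w_{34}]\text{ and }\cG_{56}=[w_{56}].
\]
Every configuration has a mirror image, and we write down only one of the two. The subwords $U,U',V,W,H$ begin and end with a tile. The subwords $A,A',D$ are initial and end with a tile, the subwords $B,C,C'$ are terminal and begin with a tile, and any of these six may be just a pin.

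\subsection{Resolution of self-crossing}
\begin{defn}\label{def cross}
Let $s<s'$, and let $U$ be the subword of $\cG[s,t]$. The subgraphs $\cG[s,t]$ and $\cG[s',t']$ \emph{overlap in the same direction} if the subword of $\cG[s',t']$ is $U$. They \emph{overlap in the opposite direction} if it is $\ov U$ and $s'>t+1$. The overlap is a \emph{self-crossing} if, for a suitable choice of $e_0$ and $e_d$,
\[
f(e_t)=f(e_{s'-1})=-f(e_{s-1})=-f(e_{t'}).
\]
\end{defn}

These equations include the maximality of the overlap. We take $f(e_t)=+$, and we let $Z$ be the subword from $\tau_s$ to $E_{s'-1}$. In the same direction, we distinguish (a) $s'>t+1$, (b) $s'=t+1$, and (c) $s'\le t$, where $U=ZU'$. The opposite direction is (d).
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l|l|l}
&\text{word of }\cG&w_{34}&\epsilon\,w_{56}&Y\\ \hline
\text{(a)}&AL\,U\,RVR\,U\,LC&ALULC\sqcup(URVR)^\circ&AR\ov VRC&y(U)\\
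\text{(b)}&AL\,U\,R\,U\,LC&ALULC\sqcup(UR)^\circ&\text{see below}&\\
\text{(c)}&AL\,ZZU'\,LC&ALULC\sqcup(Z)^\circ&-ALU'LC&y(Z)\\
\text{(d)}&AL\,U\,RVR\,\ov U\,LC&ALUL\ov VL\ov ULC&ARC\sqcup(VL)^\circ&y(U)
\end{array}
\]
In case (b), the second term is as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l|l}
&&\epsilon\,w_{56}&Y\\ \hline
\text{(b1)}&s=1,\text{ that is, }A=\bra1&-\bra0LC&y(U)\\
\text{(b2)}&t'=d,\text{ that is, }C=\ket0&-AL\ket1&y(U)\\
\text{(b3)}&A=A'LH,\quad C=\ov HLC'&A'RC'&y(U)\,y(H)\\
\text{(b4)}&A=A'RH,\quad C=\ov HRC'&-A'LC'&y(U)\,y(H)
\end{array}
\]
If both (b1) and (b2) apply, they give the same single edge $e_t$.

This list is complete. Indeed, if $s>1$ and $t'<d$, then the last tile of $A$ and the first tile of $C$ cross the third side of the triangle of $E_t$ in opposite directions. So we can write $A=A'EH$ and $C=\ov HE'C'$ with $H$ as long as possible. If $E$ and $E'$ are both interior edges, they are the same letter, since otherwise $E'=\ov E$ and $H$ could be extended. If one of them is $E_0$ or $E_d$, we choose it to be the same letter as the other.

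\subsection{Self-grafting}
Let $1\le s\le d$, let $W$ be the subword of $\cG[1,s]$, and choose $e_0$ with the sign opposite to that of $e_s$. In the surface setting, we require that $E_0$ and $E_s$ enter the same triangle by the same side. The \emph{self-grafting} in $G_s$ has $\epsilon=+$ and $Y=1$, and it is given by
\[
\text{(e)}\qquad \cG=\bra0RWLC,\qquad w_{34}=(RW)^\circ\sqcup\bra0LC,\qquad w_{56}=\bra1R\ov WRC .
\]
This includes the case $s=d$, in which $C=\ket0$.

\subsection{Two snake graphs}
The next three rows are the \emph{crossing} of two snake graphs in $U$, the \emph{grafting} of one on the other, and the grafting with a single edge $\tau$. In (g), the displayed turns $R$ and $L$ of $\cG$ enter the same triangle by the same side, and $B$ and $D$ are not pins. Always $\epsilon=+$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l|l|l}
&\cG&w_{34}&w_{56}&Y\\ \hline
\text{(f)}&ALURB\sqcup DRULC&ALULC\sqcup DRURB&AR\ov D\sqcup\ov BRC&y(U)\\
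\text{(g)}&\bra0RB\sqcup DLC&DRB\sqcup\bra0LC&\bra1R\ov D\sqcup\ov BRC&1\\
\text{(h)}&X\tau X'\sqcup\{\tau\}&X\ket0\sqcup\bra0X'&X\ket1\sqcup\bra1X'&y_\tau
\end{array}
\]

\begin{remark}
We compare with \cite[Section 3]{CS2}. Rows (a), (b), (c) are its cases (2), (3), (1) for an overlap in the same direction, and (d) is its Case 2. The translation rests on three facts. Glueing along a former interior edge keeps the letter of that edge, whereas glueing along the boundary edge next to it gives the other letter. Reflecting a subgraph reverses its word. Removing predecessors or successors is trimming, and this produces all the subcases at the ends of the graph. For example, if $s=1$, row (a) gives $\bra1R\ov VRC$, which is cut at its first negative edge; this is case (2)(b). The second overlap of case (3)(c) is $H$, and it is crossing exactly in (b4).

Two details of the arXiv text are read as follows. In case (3)(d), it is the successors of $e$ that are removed. In a self-grafting with $s=d$, the edges $e$ and $e'$ may coincide, as they do in the example of \cite[Section 8]{CS2}. The conventions on signs and on $s'>t+1$ in Definition~\ref{def cross} are implicit in \cite{CS2}, and are spelled out for band graphs in \cite[Section 2]{CS3}.
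\end{remark}

\section{Perfect matchings}\label{sect pm}

In this section, we prove the main theorem. From now on, a word also denotes a product of matrices. We put
\[
R(a,b,c)=\begin{pmatrix}x_a&x_c\\0&x_b\end{pmatrix},\qquad
L(a,b,c)=\begin{pmatrix}x_b&0\\x_c&x_a\end{pmatrix},\qquad
\tau=\frac1{x_\tau}\begin{pmatrix}1&0\\0&y_\tau\end{pmatrix}.
\]
Rows and columns are indexed by $0$ and $1$, and the pins are the standard row and column vectors. A cyclic word denotes a trace, and $\sqcup$ denotes a product. Reversal is transposition, so we write $\ov X$ for the transpose of any matrix $X$. The two beginnings of a word agree, because $\bra0R(a,b,c)=\bra1L(c,b,a)$, and so do the two endings.

\subsection{The matrix formula}
\begin{lem}\label{lem matrix}
For every word or cyclic word $w$, we have $w=y^*(w)\,\cL([w])$. The nonzero terms in the expansion of the product correspond bijectively to the elements of $\Match[w]$.
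\end{lem}

\begin{proof}
The identities $\bra1R\,\tau=y_\tau\bra1$ and $\bra0L\,\tau=\bra0$ and their transposes show that trimming accounts for the factor $y^*(w)$. The claim is clear for a single turn. So let $w$ be the word of a snake graph with $d\ge1$ tiles.

Place the southwest vertex of $G_1$ at the origin, and call the sum of the coordinates of a vertex its \emph{level}. Every edge joins consecutive levels. For $1\le i\le d$, the vertices of level $i$ are the northwest and southeast corners of $G_i$, and we give each of them the sign of the two edges of $G_i$ which contain it. There is only one vertex of level $0$. By induction, a perfect matching $P$ therefore matches one vertex of level $i$ downwards and the other upwards. Put $u_i=1$ if the one matched downwards is positive, and $u_i=0$ otherwise.

Suppose that $e_i$ is positive. There are three edges between the levels $i$ and $i+1$, and the one used by $P$ is
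\[
\begin{array}{ll}
\text{the boundary edge of $G_{i+1}$ with label $\tau_i$}&\text{if }(u_i,u_{i+1})=(0,0),\\
\text{the edge $e_i$}&\text{if }(u_i,u_{i+1})=(0,1),\\
\text{the boundary edge of $G_i$ with label $\tau_{i+1}$}&\text{if }(u_i,u_{i+1})=(1,1).
\end{array}
\]
The pair $(1,0)$ cannot occur, since the two negative vertices are not adjacent. These are the entries of $R$. If $e_i$ is negative, we exchange $0$ and $1$ and obtain $L$. Furthermore, $P$ uses the positive edge of $\SW$ if and only if $u_1=1$, and the positive edge of $\NE$ if and only if $u_d=0$. This gives the row $\bra0R$ and the column $R\ket1$.

Thus the matchings correspond to the nonzero terms of $w$. An interior edge $e_i$ lies in $P$ exactly when $u_i\ne u_{i+1}$, and a boundary edge of $G_i$ lies in $P$ for exactly one value of $u_i$. Hence $P_-$ is given by $u=0$, and $P\ominus P_-$ encloses the tiles with $u_i=1$. So the tile matrices contribute $y(P)/x(\cG)$, as required.

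Finally, cut a band graph along an interior edge $e$, say a positive one. A matching of the cut graph contains a copy of $e$ unless $(u_d,u_1)=(1,0)$. After deleting one copy, what remains of its first and last edges is the edge that the list above assigns to $(u_d,u_1)$. Therefore, whichever $e$ we choose, the good matchings correspond to the nonzero terms of the trace.
\end{proof}

\subsection{Local rules}
Let $\Omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, so that $\Omega^2=-I$. Comparing entries shows that every $2\times2$ matrix $X$ satisfies
\begin{gather}
X=\tr(X)\,I+\Omega\ov X\Omega,\qquad\qquad X=\ov X-\tr(X\Omega)\,\Omega,\label{eq smooth}\\
\ov X\Omega X=X\Omega\ov X=\det(X)\,\Omega.\label{eq retract}
\end{gather}
A turn from $a$ to $b$ has determinant $x_ax_b$, and a tile $\tau$ has determinant $y_\tau/x_\tau^2$. The $x$-variables therefore cancel inside a subword, and in particular
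\[
\det U=\frac{y(U)}{x_{\tau_s}x_{\tau_t}},\qquad\det Z=y(Z).
\]
We write $J$ for the matrix $\Omega/x_\tau$ when it stands in the place of a tile $\tau$. It should be pictured as a U-turn, in which the path touches $\tau$ and goes back into the same triangle. We have
\[
L(a,b,c)\,\Omega\,L(b,c,a)
=\begin{pmatrix}0&x_b\\-x_a&x_c\end{pmatrix}\begin{pmatrix}x_c&0\\x_a&x_b\end{pmatrix}
=x_b\,R(a,c,b).
\]
Together with its transpose, this says that
\begin{equation}\label{eq triangle}
LJL=R,\qquad RJR=-L .
\end{equation}

\subsection{The bijection}
\begin{thm}\label{thm main}
Let $\cG$ be a snake graph with a self-crossing or a self-grafting, or a pair of snake graphs with a crossing or a grafting, in the abstract or in the surface setting. Let $\cG_{34}+\epsilon\,\cG_{56}$ be the resolution. Then
\begin{equation}\label{eq main}
\cL(\cG)=y^*(w_{34})\,\cL(\cG_{34})+\epsilon\,Y\,y^*(w_{56})\,\cL(\cG_{56}),
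\end{equation}
and there is an explicit bijection
\[
\begin{array}{rcll}
\Match\cG&\longrightarrow&\Match\cG_{34}\sqcup\Match\cG_{56}&\text{if }\epsilon=+,\\
\Match\cG\sqcup\Match\cG_{56}&\longrightarrow&\Match\cG_{34}&\text{if }\epsilon=-,
\end{array}
\]
which preserves the monomials that the matchings contribute to \eqref{eq main}.
\end{thm}

\begin{proof}
Let $w$ be the word of $\cG$. By Lemma~\ref{lem matrix}, equation \eqref{eq main} is the identity $w=w_{34}+\epsilon\,Yw_{56}$ of matrix products. Conjugation by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ takes turns and pins to their mirror images, and it takes a tile to a diagonal matrix with the same determinant. In (a)--(g) we use nothing else about tiles, so it suffices to treat the configurations as displayed.

\emph{Same direction.} Here $w=AL\,Z\,U\,LC$, and \eqref{eq smooth} applied to $Z$ gives
\[
w=\tr(Z)\,ALULC+AL\,(\Omega\ov Z\Omega U)\,LC .
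\]
The first term is $w_{34}$. We simplify the bracket by \eqref{eq retract}. In case (c), we have $U=ZU'$, so the bracket is $\det(Z)\,\Omega^2U'=-y(Z)\,U'$, and we are done. Otherwise $Z=UX$ with $X=RVR$ or $X=R$, and the bracket is
\[
\Omega\ov X\,\ov U\Omega U=\det(U)\,\Omega\ov X\Omega=y(U)\,J\ov XJ .
\]
It remains to simplify $ALJ\ov XJLC$ by \eqref{eq triangle}. In case (a), it is
\[
A\,LJL\,\ov V\,LJL\,C=AR\ov VRC .
\]
In case (b), it is $ALJLJLC=ALJRC=ARJLC$. In (b1), we have $AL=\bra0R$, and we get $\bra0RJRC=-\bra0LC$. In (b2), we have $LC=R\ket1$, and we get $ARJR\ket1=-AL\ket1$. In (b3) and (b4), the two turns in $RJL$ are reverse to each other, so \eqref{eq retract} gives $HR\,J\,L\ov H=y(H)\,J$. This leaves $y(H)$ times
\[
A'LJLC'=A'RC'\qquad\text{or}\qquad A'RJRC'=-A'LC' .
\]

\emph{Opposite direction.} Apply the second identity of \eqref{eq smooth} to $X=RVR$. Using \eqref{eq retract} and then \eqref{eq triangle}, we obtain
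\begin{align*}
w&=ALU\ov X\,\ov ULC-\tr(X\Omega)\,AL\,U\Omega\ov U\,LC\\
&=w_{34}-y(U)\,\tr(V\,RJR)\,A\,LJL\,C=w_{34}+y(U)\,\tr(VL)\,ARC .
\end{align*}

\emph{Self-grafting.} Apply the first identity of \eqref{eq smooth} to $RW$. Since $\bra0\Omega=\bra1$, $L\Omega L=x_{\tau_s}R$ and $x_{\tau_s}\bra1=\bra1R$, we obtain
\[
w=\tr(RW)\,\bra0LC+\bra0\Omega\,\ov W\,L\Omega L\,C=w_{34}+\bra1R\ov WRC .
\]

\emph{Two snake graphs.} In the computations for (a) and (e), the matrices $V$ and $W$ may be arbitrary. Taking them to be the column $B$ times the row $D$ gives (f) and (g). Row (h) is the identity $x_\tau\cdot\tau=\ket0\bra0+y_\tau\ket1\bra1$. This proves \eqref{eq main}.

Each matching contributes one monomial to \eqref{eq main}, so comparing coefficients shows that the bijection exists. To construct it, we use the involution principle of Garsia and Milne \cite{GM}. Expand every line of the computation into signed monomials, and apply \eqref{eq retract} one letter at a time. Each step pairs off the terms of two consecutive lines: a term is paired with an equal term of the other line or with an opposite term of its own line. The only pairs of the second kind come from $X_{ij}-X_{ij}$ in \eqref{eq smooth}, and from a single cancellation of the form $x_ax_c-x_cx_a$ in \eqref{eq retract} or \eqref{eq triangle}.

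A term of an intermediate line now has two partners, and a term of the first or last line has one. Following partners therefore joins the terms of the first and last lines in pairs. Along such a walk, the monomial is constant, and its sign changes exactly when the walk reverses its direction. Hence the positive terms of the last line are matched with the terms of the first line together with the negative terms of the last line. By Lemma~\ref{lem matrix}, this is the required bijection.
\end{proof}

\begin{remark}
In the notation of \cite[Section 7]{CS2}, the coefficient $Y\,y^*(w_{56})$ of a self-crossing is $y(\widetilde\cG_{max})$, and the two coefficients of a self-grafting are $y_{34}$ and $y_{56}$. We do not claim that our bijection is the same map as the one constructed there.
\end{remark}

\section{Relation to cluster algebras}\label{sect cluster}

In this section, we show that the computation above is the smoothing of a crossing, and we deduce the skein relations. To \emph{smooth} a crossing point is to reconnect the four branches at that point in the two ways that do not cross. If $\gamma=\alpha\zeta\beta$, where $\zeta$ is the loop based at the crossing point, the two results are $\{\alpha\beta,\zeta\}$ and $\{\alpha\zeta^{-1}\beta\}$.

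\begin{thm}\label{thm smoothing}
Let $\Gamma$ be a generalized arc or a pair of generalized arcs. Every crossing point $p$ of $\Gamma$ determines one of the configurations \textup{(a)--(h)} in the labeled snake graphs of $\Gamma$, and $\cG_{34}$ and $\cG_{56}$ are the labeled graphs of the two multicurves obtained by smoothing $p$. Conversely, a crossing overlap comes from a crossing point, unless the two passages through it run into a common endpoint.
\end{thm}

\begin{proof}
In the universal cover, the dual graph of the triangulation is a tree. The point $p$ is the crossing of two lifts, and two lifts cross if and only if their endpoints interlace.

Suppose first that two lifts cross some arc in common. Their common arcs are consecutive and form an overlap $U$. In the triangle at either end of $U$, each lift uses the left side, or stops at the opposite vertex, or uses the right side. The endpoints interlace exactly when the lifts separate at both ends and their order from left to right is different at the two ends. A stop may be written with either letter. So, when the lifts have no common endpoint, they cross exactly when they read $LUR$ and $RUL$ in the direction of $U$. This is row (f), or Definition~\ref{def cross}. In the opposite direction, the crossings numbered $s+j$ and $t'-j$ pass through the same arc in opposite directions. They can be neither equal nor consecutive, and hence $s'>t+1$.

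Now suppose that the two lifts through $p$ cross no arc in common. If one of them is an arc of $T$, we are in case (h). Otherwise, they meet in a triangle and cross different sides of it, so one of them has an endpoint there. Orient it to start there, and orient the other to enter through a side; for a self-crossing, the latter is automatic. The start can be written as a turn from that same side, and we are in case (e) or (g).

The homotopy classes of the smoothed curves depend only on the two lifts. We may therefore slide $p$ to $\tau_s$ in (a)--(c) and (f), to $\tau_t$ in (d), and to the starting vertex in (e) and (g). Read each product in the proof of Theorem~\ref{thm main} as a path, with $\Omega$ and $J$ as U-turns. The first step, which uses \eqref{eq smooth}, is then precisely the smoothing at $p$, and so is the single step in (h). Every later step is a homotopy. Indeed, \eqref{eq retract} retracts a piece which is traversed forth and back, \eqref{eq triangle} and the identities for pins move the path inside a triangle, and trimming unwinds it around an endpoint. At the end, there is no U-turn and nothing to trim. The paths then cross $T$ minimally, so their words are those of the smoothed curves.
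\end{proof}

Consider the cluster algebra with principal coefficients at $T$, and put $x_\tau=1$ for boundary segments. If $\gamma$ is an arc, then $\cL(\cG_\gamma)$ is its cluster variable $x_\gamma$ \cite[Theorem 4.9]{MSW}. For generalized arcs and noncontractible loops, $x_\gamma$ is defined in \cite{MSW2} as $\cL(\cG_\gamma)$, with a factor $-1$ for each contractible kink. For a multicurve, it is the product over the components. Theorems~\ref{thm main} and~\ref{thm smoothing} now give the following.

\begin{cor}[Skein relations]
Let $\Gamma_{34}$ and $\Gamma_{56}$ be the multicurves obtained by smoothing a crossing point of a generalized arc or of a pair of generalized arcs $\Gamma$. Then
\[
x_\Gamma=\pm\,y^*(w_{34})\,x_{\Gamma_{34}}\pm Y\,y^*(w_{56})\,x_{\Gamma_{56}} .
\]
If the smoothed curves are redrawn as geodesics, the signs are $+$ and $\epsilon$.\qed
\end{cor}

\section{An example}

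Take the annulus with one marked point on each boundary component, triangulated by two arcs $1$ and $2$. The loop $\zeta$ around the annulus has the cyclic word $(2L1R)^\circ$, so
\[
x_\zeta=\frac{x_1^2+y_2+y_1y_2x_2^2}{x_1x_2}.
\]
Let $\gamma_k$ be the curve with word $\bra0R\,(2L1R)^k\ket1$. It starts and ends at the same marked point, and $\gamma_0$ is a boundary segment. For $k=1$, we use the self-grafting with $W=2L1$. Here $w_{56}=\bra1R\,1\,R\,2\,R\ket0$ trims to $0$, and hence $x_{\gamma_1}=x_\zeta$. For $k\ge2$, there is a self-crossing with $s=1$, $s'=3$ and $t'=2k$. It is of type (b) if $k=2$ and of type (c) if $k\ge3$. In both cases,
\[
x_{\gamma_k}=x_\zeta\,x_{\gamma_{k-1}}-y_1y_2\,x_{\gamma_{k-2}} .
\]

The effect of the second overlap can be seen on abstract snake graphs with six tiles, taking $s=t=3$, $s'=t'=4$ and $H=G_2$. If the interior edges read $LLRLL$, we are in case (b3), and the numbers of matchings satisfy $15=6\cdot2+3$. If they read $RLRLR$, we are in case (b4), and $21=12\cdot2-3$.

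\end{document}
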